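\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,booktabs,algorithm,algorithmic,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remarks}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimax regret for sequence prediction with limited advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner competes with the best of $K$ experts under an $\eta$-exp-concave loss of range $B$. In each round it may combine $p=2$ experts and see the losses of $m\ge2$ experts. We determine the minimax regret up to numerical constants, jointly in $K,m,B,\eta$, the horizon $T$ and the confidence level $\delta$. For fixed sequences it is
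\[
\min\big\{BT,\ B\sqrt{TD},\ (B+1/\eta)D\big\},\qquad D=\tfrac Km\log\tfrac e\delta+\log K,
\]
whether or not the played experts must be among the observed ones. For $m=2$ with this restriction, the bound $O(K^2\log(K/\delta))$ of Saad and Blanchard becomes $\Theta(K\log(1/\delta))$, which closes a gap they left open. Against adaptive adversaries the formula holds with $D=\frac Km\log\frac K\delta$, so the factor $\log K$ in front of $K/m$ is removable for fixed sequences only. The optimal constant regret is attained by a strategy that knows $\eta$ but none of $B,T,\delta$, and the whole formula by a strategy that knows $\delta$ but none of $B,T,\eta$. We also obtain the minimax rate for $p=1$.
\end{abstract}

\section{Introduction}

We consider the game of prediction with limited advice studied by \citet{SB}. There are $K$ experts, indexed by $[K]=\{1,\dots,K\}$. At round $t$, expert $i$ predicts a point $F_{i,t}$ of a convex set $\mathcal X$ and suffers the loss $\ell_{i,t}=\ell(F_{i,t},y_t)$, where $y_t\in\mathcal Y$ is the outcome. The learner has a budget $p$ for predicting and a budget $m\le K$ for observing. The \emph{inclusion condition} (IC), when in force, charges the experts used for prediction to the observation budget as well.

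\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Protocol $(p,m,\mathrm{IC})$.} For $t=1,2,\dots$:
\begin{enumerate}
\item The adversary secretly fixes $(F_{i,t})_{i\in[K]}$ and $y_t$.
\item Using past observations and internal randomness, the learner selects sets $S_t,C_t\subseteq[K]$ with $|S_t|\le p$ and $|C_t|\le m$, and convex weights $(\alpha_{i,t})_{i\in S_t}$. Under IC, it must take $S_t\subseteq C_t$.
\item The learner plays $z_t=\sum_{i\in S_t}\alpha_{i,t}F_{i,t}$ and observes $(\ell_{i,t})_{i\in C_t}$.
\end{enumerate}}}
\end{center}

An \emph{oblivious} adversary fixes the whole sequence in advance. An \emph{adaptive} one may use the learner's selections in earlier rounds. The regret is
\[
\cR_T=\max_{i\in[K]}\cR_T(i),\qquad \cR_T(i)=\sum_{t=1}^T\big(\ell(z_t,y_t)-\ell_{i,t}\big).
\]

\begin{assumption}\label{ass}
For some $B,\eta>0$ and every $y\in\mathcal Y$, the map $x\mapsto e^{-\eta\ell(x,y)}$ is concave, and $|\ell(x,y)-\ell(x',y)|\le B$ for all $x,x'\in\mathcal X$.
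\end{assumption}

Saad and Blanchard showed that under this assumption the regret can be bounded independently of $T$ when $p,m\ge2$, and that it cannot in general when $p=1$ or $m=1$. For fixed $B,\eta$ their bound is $O(\frac Km\log\frac K\delta)$ with probability $1-\delta$, except for $p=m=2$ under IC, where it is $O(K^2\log\frac K\delta)$. Their lower bound is $\Omega(K/m)$ in expectation. They asked whether the gap between $K$ and $K^2$ can be closed, and whether a known bound $B$ is needed.

Our main result gives the exact order of the regret. Put
\[
D(\delta)=\frac Km\log\frac e\delta+\log K,\qquad
\Phi(D)=\min\Big\{BT,\ B\sqrt{TD},\ \Big(B+\frac1\eta\Big)D\Big\}.
\]
The \emph{minimax regret at level $\delta$} is the infimum of the numbers $r$ such that, for each loss satisfying Assumption~\ref{ass}, some strategy ensures $\P(\cR_T>r)\le\delta$ against every adversary of the given type. The \emph{minimax expected regret} is defined in the same way with $\E[\cR_T]\le r$.

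\begin{theorem}\label{thm:main}
Let $K\ge3$, $2\le m\le K$, $T\ge1$, $B,\eta>0$ and $0<\delta\le1/100$. For $p=2$, with or without IC, the minimax regret is within numerical constant factors of the following quantities:
\begin{center}\upshape
\begin{tabular}{lcc}
\toprule
 & at level $\delta$ & in expectation\\
\midrule
oblivious adversary & $\Phi(D(\delta))$ & $\Phi(D(1))$\\
adaptive adversary & $\Phi(D(\delta/K))$ & $\Phi(D(1/K))$\\
\bottomrule
\end{tabular}
\end{center}
For $p=1$ the same holds after deleting the third term in the definition of $\Phi$.
\end{theorem}

Table~\ref{tab} compares these rates with the earlier ones. Exp-concavity enters the upper bounds only through the next lemma, which measures the gain from an \emph{unbalanced} combination of two predictions.

\begin{lemma}\label{lem:curv}
Suppose Assumption~\ref{ass} holds and let $h(d)=\min\{\eta d^2,|d|\}$. For $\alpha\in[0,1/2]$, $x,x'\in\mathcal X$, $y\in\mathcal Y$ and $d=\ell(x',y)-\ell(x,y)$,
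\[
\ell\big((1-\alpha)x+\alpha x',y\big)\le\ell(x,y)+\alpha d-\frac\alpha6h(d).
\]
\end{lemma}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lcccc}
\toprule
 & \multicolumn{2}{c}{Earlier bounds (oblivious)} & \multicolumn{2}{c}{Minimax rate (Theorem~\ref{thm:main})}\\
 & lower & upper & oblivious & adaptive\\
\midrule
$p=m=2$, IC & $K$ & $K^2\log\frac K\delta$ & $K\log\frac1\delta$ & $K\log\frac K\delta$\\
$p=2$, other cases & $\frac Km$ & $\frac Km\log\frac K\delta$ & $\frac Km\log\frac1\delta+\log K$ & $\frac Km\log\frac K\delta$\\
$p=1$, expectation & $\sqrt{T\frac Km}$ & $\sqrt{T\frac Km\log K}$ & $\sqrt{T(\frac Km+\log K)}$ & $\sqrt{T\frac Km\log K}$\\
\bottomrule
\end{tabular}
\caption{Rates for $m\ge2$, fixed $B,\eta$ and large $T$. The earlier bounds are from \citet{SB} in the first two rows and from \citet{Seldin} in the last. The earlier lower bounds are in expectation.}\label{tab}
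\end{table}

Section~\ref{sec:rel} reviews earlier work. Section~\ref{sec:up1} gives the algorithm and its constant regret bound, and Section~\ref{sec:up2} gives a tuning that needs no information on the loss. The lower bounds are stated in Section~\ref{sec:low}. Complete proofs are in the appendix. The letters $c,C$ denote positive numerical constants, which may change from line to line.

\section{Discussion of related work}\label{sec:rel}

\paragraph{Limited advice:} The case $p=1$ is due to \citet{Seldin}, whose upper and lower bounds differ by a factor $\sqrt{\log K}$. \citet{TS} used a second observation to estimate loss \emph{differences} relative to the played expert. \citet{SB} combined such estimates with an optimistic quadratic bias, and paid for their variance with the curvature of the loss at the midpoint of two experts. We keep the difference estimates, the bias and this way of paying for the variance. We replace the midpoint, the uniform exploration and the exponential weights. With full information ($p=m=K$), the rate $(\log K)/\eta$ is classical \citep[Chap.~3]{CBL}.

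\paragraph{Bandits with probing:} In the model of \citet{Bhaskara}, the learner probes several arms and receives the best of their rewards. \citet{Guan} determined the minimax expected regret in that model, which is $\Theta(\min\{T,K\})$ for two probes. His strategy for fixed sequences is the closest one to ours. It draws an anchor from a distribution $x$ computed with the Tsallis entropy, draws a partner from a distribution $q\ge x/2$, and cancels the stability term against the gain of the pair. Our sampling has the same form. In his model a poor partner costs nothing, because the better arm is selected afterwards. In ours the weights are committed first, and a poor partner has a first-order cost that must be neutralized. We also need control of deviations, and the term $\log K$ has no counterpart in his rate.

\paragraph{Regularizers and unknown scales:} \citet{AB} removed the factor $\sqrt{\log K}$ from the bandit bound of \citet{Auer} by changing the potential. Sums of the entropy and a barrier appear in \citet{BCL}, and our regularizer is of a related kind. Clipping at the largest magnitude seen so far is an idea of \citet{Cut}; see \citet{CZ} for clipping under bandit feedback. Learning rates driven by an accumulated variance appear in \citet{CMS}.

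\paragraph{Lower bounds:} Planting one slightly better expert is the method of \citet{Auer}. \citet{GL} proved bandit lower bounds that depend on $\delta$. \citet{BCC} proved a lower bound against adaptive adversaries for bandits whose actions are subsets, which for singletons has order $\sqrt{KT\log K}$. The logarithmic price of adaptivity is therefore known for $p=m=1$. Here the bounds must also hold with $m$ observations and survive the gain from mixing.

\section{Main results: Algorithm with optimal constant regret}\label{sec:up1}

Let $m\ge2$ and let $\Delta$ be the probability simplex on $[K]$. For $v\ge0$ and $x\in\Delta$ define
\begin{gather*}
s(v)=1+\frac{2}{(m-1)(v+1/K)},\qquad \bar s=s(0)\le\frac{5K}m,\\
\psi(v)=\bar s\,v\log v-(\bar s-1)\Big(v+\frac1K\Big)\log\Big(v+\frac1K\Big),\qquad \Psi(x)=\sum_{i=1}^K\psi(x_i).
\end{gather*}
The function $\psi$ is chosen so that $\psi''(v)=s(v)/v$. Algorithm~\ref{alg} always observes the experts it plays, so it is admissible with or without IC.

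\begin{algorithm}[ht]
\caption{Prediction with an importance-weighted partner}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $\sigma\ge0$ and $D_0\in[1,\infty]$.
\STATE \textbf{Initialize:} $\kappa=1/300$, $b_1=\sigma$, $G_0=0\in\mathbb R^K$. We use the convention $0/0=0$.
\FOR{$t=1,2,\dots$}
\STATE Let $x_t$ minimize $\kappa\ip{G_{t-1}}x+b_t\Psi(x)$ over $\Delta$ (take $x_t$ uniform if $b_t=0$).
\STATE Let $q_{i,t}=\frac12(x_{i,t}+\frac1K)$ and $\pi_{i,t}=1-(1-q_{i,t})^{m-1}$.
\STATE Draw $I_t\sim x_t$. Independently, make $m-1$ independent draws from $q_t$. Let $J_t$ be the first of them and $O_t$ the set of all of them.
\STATE Let $\alpha_t=x_{J_t,t}/(4q_{J_t,t})$ if $p\ge2$, and $\alpha_t=0$ if $p=1$.
\STATE \emph{Play} $(1-\alpha_t)F_{I_t,t}+\alpha_tF_{J_t,t}$. \emph{Observe} $C_t=\{I_t\}\cup O_t$.
\STATE Write $d_{i,t}=\ell_{i,t}-\ell_{I_t,t}$, and $\bar d_{i,t}$ for its projection on $[-b_t,b_t]$. Set
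\[
\hat d_{i,t}=\frac{\one\{i\in O_t\}}{\pi_{i,t}}\bar d_{i,t},\qquad
g_{i,t}=\hat d_{i,t}-\frac{\kappa\,\hat d_{i,t}^2}{\bar s\,b_t},\qquad
W_t=\sum_{i\in O_t}\frac{x_{i,t}}{\pi_{i,t}}\bar d_{i,t}^2.
\]
\STATE Update $G_t=G_{t-1}+g_t$ and
$b_{t+1}=\max\Big\{b_t,\ \max_{i\in O_t}|d_{i,t}|,\ \sqrt{(W_1+\dots+W_t)/D_0}\Big\}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\textbf{Unbalanced combinations:} The partner $J_t$ is drawn from an exploratory distribution and is often a poor expert. Its weight $\alpha_t\le1/2$ is an importance weight, so expert $j$ receives on average the weight $x_{j,t}/4$ as a partner. As a result, the linear term in Lemma~\ref{lem:curv} has mean zero, while the curvature term is a constant fraction of what two independent draws from $x_t$ would give. The sampling scheme of \citet{SB} for $m=2$ under IC guarantees only a fraction $1/K$ of it, which is the source of their extra factor $K$.

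\textbf{A regularizer matched to the sampling:} The variance factor $1/\pi_{i,t}$ is at most $s(x_{i,t})$, and $\psi''$ is the second derivative of the entropy multiplied by exactly this factor. Experts of weight above $1/m$ are thus updated as fast as under full information. The slowdown by a factor of order $K/m$ affects only experts of weight $O(1/K)$.

\begin{theorem}\label{thm:fast}
Suppose Assumption~\ref{ass} holds and $p,m\ge2$. Run Algorithm~\ref{alg} with $\sigma=1/\eta$ and $D_0=\infty$ against any adversary. For every $i\in[K]$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\forall T\ge1:\qquad \cR_T(i)\le300\max\Big\{B,\frac1\eta\Big\}\Big(\log K+21\frac Km\log\frac3\delta\Big).
\]
\end{theorem}

\begin{remark}
This tuning uses none of $B,T,\delta$. For a fixed sequence and a fixed $T$ the best expert is deterministic, so the bound applies to $\cR_T$ without a union bound. Integrating over $\delta$ gives $\E[\cR_T]\le C(B+1/\eta)(K/m+\log K)$. Against an adaptive adversary, a union bound over $i$ replaces $\delta$ by $\delta/K$.
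\end{remark}

\section{Main results: Upper bounds without knowledge of the loss}\label{sec:up2}

When $D_0$ is finite, the scale $b_t$ also grows with the observed variance. The algorithm then needs no information about the loss function.

\begin{theorem}\label{thm:free}
Suppose Assumption~\ref{ass} holds and $m\ge2$. Run Algorithm~\ref{alg} with $\sigma=0$ and $1\le D_0<\infty$ against any adversary. Fix $i\in[K]$ and $\delta\in(0,1)$.
\begin{enumerate}
\item[(i)] For every $p\ge1$ and every $T$, with probability at least $1-\delta$,
\[
\cR_T(i)\le CB\big(1+\sqrt{T/D_0}\big)\big(D_0+D(\delta)\big).
\]
\item[(ii)] If $p\ge2$ and $D_0\ge D(\delta)$, then with probability at least $1-\delta$,
\[
\forall T\ge1:\qquad\cR_T(i)\le C(B+1/\eta)D_0.
\]
\end{enumerate}
\end{theorem}

\paragraph{Discussion} The bound $\cR_T\le BT$ always holds, and $BD\le B\sqrt{TD}$ when $T\ge D$. So for $p=2$ the single choice $D_0=D(\delta/2)$ gives $\cR_T\le C\Phi(D(\delta))$ with probability $1-\delta$ on every fixed sequence, whatever $B,\eta,T$ are.

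\section{Lower bounds}\label{sec:low}

The lower bounds use the \emph{mix loss}
\[
\mathcal X=\Delta,\qquad\mathcal Y=[0,B]^K,\qquad \ell(x,y)=-\frac1\eta\log\sum_{i=1}^Kx_ie^{-\eta y_i},
\]
which satisfies Assumption~\ref{ass}, or the squared loss. We cover four cases, each with a parameter $\theta\in[0,1]$ that limits the gain from mixing:
\begin{enumerate}
\item[(a)] the mix loss, $p=1$ and $\theta=0$;
\item[(b)] the mix loss with $\eta B\le1$, any $p$, and $\theta=\eta B$;
\item[(c)] the mix loss with $\eta B>1$, $p=2$ and $\theta=1$;
\item[(d)] the squared loss on $[0,1]$, any $p$, and $B=\theta=1$.
\end{enumerate}
Let $\varphi(\Lambda)=\min\{T,\sqrt{T\Lambda},\Lambda/\theta\}$ for $\Lambda>0$, with $\Lambda/0=\infty$. In both theorems below we assume one of (a)--(d), $K\ge3$, $1\le m\le K$ and $0<\delta\le1/100$. IC may or may not be imposed.

\begin{theorem}\label{thm:lowobl}
For every strategy there is a fixed sequence with $\E[\cR_T]\ge cB\varphi(D(1))$. If $p\le2$ or $m\le K/4$, there is also a fixed sequence with
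\[
\P\big(\cR_T\ge cB\varphi(D(\delta))\big)>\delta.
\]
\end{theorem}

\begin{theorem}\label{thm:lowad}
For every strategy there is an adaptive adversary with $\E[\cR_T]\ge cB\varphi(D(1/K))$. If $p\le2$ or $m\le K/4$, there is also an adaptive adversary with
\[
\P\big(\cR_T\ge cB\varphi(D(\delta/K))\big)>\delta.
\]
\end{theorem}

\begin{remark}
In cases (b) and (d), combining more than two experts does not improve the order of the expected regret, nor of its quantiles when $m\le K/4$. Case (c) shows that for $p=2$ the regret grows linearly with $B$ at fixed $\eta$. Together with Theorem~\ref{thm:fast}, this answers the second question of Saad and Blanchard for $p=2$: the range must be finite, but the learner need not know it.
\end{remark}

\section{Discussion and open questions}

\begin{itemize}
\item For $p\ge3$ we have not determined the dependence on $\delta$ when $m>K/4$, nor the dependence on $B$ when $\eta B$ is large. Both must change as $p$ grows, since for $p=m=K$ a deterministic strategy has regret at most $(\log K)/\eta$.
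\item Our constant regret bounds require knowledge of either $\eta$ or $\delta$. We do not know whether one strategy can be optimal for all $\eta$ and all $\delta$ at once.
\item Computing $x_t$ reduces to a search for one Lagrange multiplier, but a direct implementation takes time at least linear in $K$ per round. The strategies of \citet{SB} take time $O(m\log K)$. It is open whether the optimal regret can be reached at that cost.
\end{itemize}

\appendix
\bigskip
\noindent{\bf\Large Appendix: proofs}

\section{Notation and basic facts}

In the analysis of Algorithm~\ref{alg}, $\E_{t-1}$ denotes expectation given the first $t-1$ rounds and the adversary's move at round $t$. We write
\[
b_*=\max\{B,1/\eta\},\qquad \mathcal W_t=W_1+\dots+W_t,\qquad [f]_t=\sum_{i,j}x_{i,t}x_{j,t}\,f(\ell_{j,t}-\ell_{i,t}).
\]
Note that $[f]_t=0$ when $f$ is odd. We use Ville's inequality: a nonnegative supermartingale started at $1$ stays below $e^L$ at all times with probability at least $1-e^{-L}$.

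The probability that $i\in O_t$ is $\pi_{i,t}$. Since $(1-q)^{k}\le1/(1+kq)$ and $|O_t|\le m-1$,
\begin{equation}\label{eq:pi}
\frac1{\pi_{i,t}}\le s(x_{i,t})\le\bar s,\qquad
\sum_{i\in O_t}\frac{x_{i,t}}{\pi_{i,t}}\le\sum_{i\in O_t}\Big(x_{i,t}+\frac2{m-1}\Big)\le3.
\end{equation}
With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:W}
W_t\le3\min\{B,b_t\}^2,\qquad|\ip{x_t}{\hat d_t}|\le\sqrt{3W_t}.
\end{equation}
The draws from $q_t$ are conditionally independent of $I_t$. Hence, for any function $f$,
\begin{equation}\label{eq:id}
\E_{t-1}\Big[\sum_{j\in O_t}\frac{x_{j,t}}{\pi_{j,t}}f(d_{j,t})\Big]=[f]_t,
\qquad \E_{t-1}\big[\alpha_tf(d_{J_t,t})\big]=\frac14[f]_t\quad\text{if }p\ge2.
\end{equation}
Finally, define
\[
Z_t=\alpha_td_{J_t,t}-\frac{\alpha_t}6h(d_{J_t,t})-\ip{x_t}{\hat d_t}.
\]
Clipping is an odd function, so \eqref{eq:id} gives $\E_{t-1}[Z_t]=-[h]_t/24$ if $p\ge2$, and $\E_{t-1}[Z_t]=0$ if $p=1$. By \eqref{eq:W}, $|Z_t|\le4B$.

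\section{Proof of Lemma~\ref{lem:curv}}

Let $f(u)=\log(1-\alpha+\alpha e^u)-\alpha u$. By exp-concavity,
\[
\ell\big((1-\alpha)x+\alpha x',y\big)-\ell(x,y)\le-\frac1\eta\log(1-\alpha+\alpha e^{-\eta d})=\alpha d-\frac{f(-\eta d)}\eta.
\]
We have $f(0)=f'(0)=0$ and
\[
f''(u)=\frac{\alpha(1-\alpha)e^u}{(1-\alpha+\alpha e^u)^2}\ge\frac\alpha2e^{-|u|}.
\]
Integrating twice, $f(u)\ge\frac\alpha2(e^{-|u|}-1+|u|)$. For $v>0$, the ratio $(e^{-v}-1+v)/v^2$ decreases and the ratio $(e^{-v}-1+v)/v$ increases, and both equal $1/e$ at $v=1$. Thus $f(u)\ge\frac{\alpha}{2e}\min\{u^2,|u|\}$, and $2e\le6$. \qed

\section{Preliminary results for the upper bounds}

Let $\Br(w,v)=\psi(w)-\psi(v)-\psi'(v)(w-v)$.

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[(i)] For every vertex $\mathbf e_i$ of $\Delta$, $\Psi(\mathbf e_i)-\min_\Delta\Psi\le\log K+2\bar s$.
\item[(ii)] If $v>0$, $w\ge0$ and $|r|\le s(v)/4$, then $r(v-w)-\Br(w,v)\le2vr^2/s(v)$.
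\end{enumerate}
\end{lemma}

\begin{proof}
(i) By convexity and symmetry the minimum is at the uniform distribution. Write $\psi(v)=v\log v+(\bar s-1)\chi(v)$ with $\chi(v)=v\log v-(v+\frac1K)\log(v+\frac1K)$. The first part contributes $\log K$ to the difference. The sum $\sum_j\chi(x_j)$ equals $\log K-2\log2$ at the uniform distribution. At a vertex it equals $\chi(1)+\frac{K-1}K\log K\le\log K$.

(ii) The function $\psi''$ decreases and $s(2v)\ge s(v)/2$, so $\psi''\ge s(v)/(4v)$ on $(0,2v]$. For $w\le2v$ this gives $\Br(w,v)\ge s(v)(w-v)^2/(8v)$, and the claim follows by maximizing a quadratic. The left-hand side of the claim is concave in $w$, with derivative at $w=2v$ at most $|r|-s(v)/4\le0$. So its values for $w>2v$ do not exceed its value at $2v$.
\end{proof}

\begin{lemma}\label{lem:ftrl}
For every $i$ and $T$, and every realization of the game,
\[
-\sum_{t=1}^Tg_{i,t}\le\frac{b_{T+1}}\kappa(\log K+2\bar s)+\sum_{t=1}^T\Big(\frac{4\kappa W_t}{b_t}-\ip{x_t}{\hat d_t}\Big).
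\]
\end{lemma}

\begin{proof}
The rounds with $b_t=0$ form an initial segment on which $\hat d_t$, $g_t$ and $W_t$ vanish. We may therefore assume $b_1>0$. Let $\lambda_t=\kappa/b_t$ and
\[
\Gamma_t(x)=\ip{G_{t-1}}x+\frac{\Psi(x)-\min_\Delta\Psi}{\lambda_t}.
\]
The minimizer $x_t$ of $\Gamma_t$ has positive coordinates because $\psi'(0+)=-\infty$. Hence $\Gamma_t(x)=\Gamma_t(x_t)+\lambda_t^{-1}\sum_j\Br(x_j,x_{j,t})$ on $\Delta$.

By \eqref{eq:pi}, $|\hat d_{j,t}|\le b_ts(x_{j,t})$. It follows that $|g_{j,t}|\le(1+\kappa)|\hat d_{j,t}|$ and $\lambda_t|g_{j,t}|\le s(x_{j,t})/4$. Using $\lambda_{t+1}\le\lambda_t$, then Lemma~\ref{lem:psi}(ii) with $r=\lambda_tg_{j,t}$, and then \eqref{eq:pi},
\begin{align*}
\Gamma_{t+1}(x_{t+1})&\ge\Gamma_t(x_{t+1})+\ip{g_t}{x_{t+1}}\\
&\ge\Gamma_t(x_t)+\ip{g_t}{x_t}-2\lambda_t\sum_j\frac{x_{j,t}\,g_{j,t}^2}{s(x_{j,t})}
\ \ge\ \Gamma_t(x_t)+\ip{g_t}{x_t}-3\lambda_tW_t.
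\end{align*}
Since $1/\pi_{j,t}\le\bar s$, we also have $\ip{g_t}{x_t}\ge\ip{x_t}{\hat d_t}-\lambda_tW_t$. Sum over $t$, and use $\Gamma_1(x_1)=0$, $\Gamma_{T+1}(x_{T+1})\le\Gamma_{T+1}(\mathbf e_i)$ and Lemma~\ref{lem:psi}(i).
\end{proof}

The next lemma passes from the estimates to the true losses.

\begin{lemma}\label{lem:est}
Fix $i\in[K]$ and numbers $\bar b\ge B$, $L\ge1$. With probability at least $1-2e^{-L}$, every $T$ with $b_{T+1}\le\bar b$ satisfies
\[
\cR_T(i)\le\frac{\bar b}\kappa(\log K+4\bar sL)+\sum_{t=1}^T\Big(Z_t+\frac{4\kappa W_t}{b_t}\Big).
\]
\end{lemma}

\begin{proof}
\emph{Estimation error.} Let $\gamma=\kappa/(\bar s\bar b)$. If $b_t\le\bar b$, then $|\gamma\hat d_{i,t}|\le\kappa$ and $g_{i,t}\le\hat d_{i,t}-\gamma\hat d_{i,t}^2$. As $e^{v-v^2}\le1+v$ for $v\ge-1/2$,
\[
\E_{t-1}\big[e^{\gamma g_{i,t}}\mid I_t\big]\le1+\gamma\bar d_{i,t}\le e^{\gamma\bar d_{i,t}}.
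\]
So $\exp\big(\gamma\sum_{t\le T}\one\{b_t\le\bar b\}(g_{i,t}-\bar d_{i,t})\big)$ is a supermartingale. With probability at least $1-e^{-L}$, for all $T$ with $b_{T+1}\le\bar b$,
\begin{equation}\label{eq:e1}
\sum_{t\le T}(g_{i,t}-\bar d_{i,t})\le\bar s\bar bL/\kappa.
\end{equation}

\emph{Clipping error.} Let $\nu_t=(|d_{i,t}|-b_t)_+\in[0,B]$. If $i\in O_t$, then $b_{t+1}\ge|d_{i,t}|$, so $\nu_t\le\min\{b_{t+1},B\}-\min\{b_t,B\}$. Therefore $\sum_t\one\{i\in O_t\}\nu_t\le B$. As $1-e^{-v}\ge v/2$ on $[0,1]$,
\[
\E_{t-1}\big[e^{-\one\{i\in O_t\}\nu_t/B}\mid I_t\big]\le1-\frac{\pi_{i,t}\nu_t}{2B}\le e^{-\nu_t/(2\bar sB)}.
\]
By Ville's inequality, with probability at least $1-e^{-L}$, for all $T$,
\begin{equation}\label{eq:e2}
\sum_{t\le T}\nu_t\le2\bar s\Big(BL+\sum_{t\le T}\one\{i\in O_t\}\nu_t\Big)\le4\bar sBL.
\end{equation}

\emph{Conclusion.} By Lemma~\ref{lem:curv}, $\ell(z_t,y_t)-\ell_{i,t}\le Z_t+\ip{x_t}{\hat d_t}-d_{i,t}$. Moreover $-d_{i,t}\le-g_{i,t}+(g_{i,t}-\bar d_{i,t})+\nu_t$. Sum over $t$ and apply Lemma~\ref{lem:ftrl}, \eqref{eq:e1} and \eqref{eq:e2}. The stated constant follows from $2+L+4\kappa L\le4L$.
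\end{proof}

The last lemma shows that the curvature pays for both the stability terms and the sampling noise.

\begin{lemma}\label{lem:pay}
Let $p\ge2$, $L>0$ and $\beta_t=\min\{b_*,\max\{b_t,1/\eta\}\}$. With probability at least $1-e^{-L}$,
\[
\forall T\ge1:\qquad\sum_{t=1}^T\Big(Z_t+\frac{4\kappa W_t}{\beta_t}\Big)\le\frac{b_*L}\kappa.
\]
\end{lemma}

\begin{proof}
Call the summand $Z'_t$, and let $V_t=[d\mapsto d^2]_t$. For $|d|\le B$,
\[
d^2\le b_*h(d),\qquad\min\{d^2,b_t^2\}\le\max\{b_t,1/\eta\}\,h(d).
\]
Hence $V_t\le b_*[h]_t$ and, by \eqref{eq:id}, $\E_{t-1}[W_t]\le\beta_t[h]_t$. This gives
\[
\E_{t-1}[Z'_t]\le\Big(4\kappa-\frac1{24}\Big)[h]_t.
\]
Since $\beta_t\ge\min\{B,b_t\}$ and $h(d)\le|d|$, \eqref{eq:W} yields
\[
|Z'_t|\le\tfrac76\alpha_t|d_{J_t,t}|+(1+4\kappa)\sqrt{3W_t}\le4B.
\]
By \eqref{eq:id} and $\alpha_t\le1/2$, we have $\E_{t-1}[\alpha_t^2d_{J_t,t}^2]\le V_t/8$ and $\E_{t-1}[W_t]\le V_t$. Thus
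\[
\E_{t-1}[(Z'_t)^2]\le\Big(\frac{49}{144}+6(1+4\kappa)^2\Big)V_t\le7b_*[h]_t.
\]
Put $\mu=\kappa/b_*$. From $e^v\le1+v+v^2$ for $|v|\le1$,
\[
\E_{t-1}[e^{\mu Z'_t}]\le1+\mu\Big(11\kappa-\frac1{24}\Big)[h]_t\le1.
\]
Ville's inequality completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:fast} and~\ref{thm:free}}

\subsection{Theorem~\ref{thm:fast}}

With $\sigma=1/\eta$ and $D_0=\infty$ we have $1/\eta\le b_t\le b_*$ for all $t$, so $\beta_t=b_t$. Apply Lemma~\ref{lem:est} with $\bar b=b_*$ and Lemma~\ref{lem:pay}, both with $L=\log(3/\delta)$. With probability at least $1-\delta$, for all $T$,
\[
\cR_T(i)\le\frac{b_*}\kappa\big(\log K+(4\bar s+1)L\big).
\]
It remains to note that $4\bar s+1\le21K/m$. \qed

\subsection{Theorem~\ref{thm:free}}

By the update rule and \eqref{eq:W}, $\mathcal W_t\le D_0b_t^2+3b_t^2\le4D_0b_t^2$. Therefore
\begin{equation}\label{eq:ada}
\sum_{t\le T}\frac{W_t}{b_t}\le2\sqrt{D_0}\sum_{t\le T}\frac{W_t}{\sqrt{\mathcal W_t}}\le4\sqrt{D_0\mathcal W_T}\le4D_0b_{T+1}.
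\end{equation}

\paragraph{Part (i).} By \eqref{eq:W}, $b_{T+1}\le\bar b:=B(1+\sqrt{3T/D_0})$. Let $L=\log(3/\delta)$. Since $\E_{t-1}[Z_t]\le0$ and $|Z_t|\le4B$, the Azuma--Hoeffding inequality gives, with probability at least $1-e^{-L}$,
\[
\sum_{t\le T}Z_t\le4B\sqrt{2TL}\le CB\sqrt{T/D_0}\,(D_0+L).
\]
Insert this bound and \eqref{eq:ada} in Lemma~\ref{lem:est}.

\paragraph{Part (ii).} Let $L=\log(5/\delta)$. For each integer $k\ge0$, apply Lemma~\ref{lem:est} with $\bar b=2^kb_*$ and with $L+k$ in place of $L$. Apply Lemma~\ref{lem:pay} with $L$. All these bounds hold together with probability at least $1-e^{-L}(1+2\sum_ke^{-k})\ge1-\delta$.

Given $T$, let $k\ge0$ be the least integer with $b_{T+1}\le2^kb_*$. Using \eqref{eq:ada}, $D(\delta)\le D_0$ and $\beta_t\le b_*$, we get
\[
\cR_T(i)\le C(k+1)2^kb_*D_0-\frac{4\kappa\mathcal W_T}{b_*}.
\]
If $k=0$, this is the claim. If $k\ge1$, then $b_{T+1}>2^{k-1}b_*\ge B$. No observed difference is that large, so $\mathcal W_T=D_0b_{T+1}^2\ge4^{k-1}b_*^2D_0$. Hence
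\[
\cR_T(i)\le b_*D_0\sup_{k\ge1}\big(C(k+1)2^k-\kappa4^k\big),
\]
and the supremum is a finite numerical constant. \qed

\section{Proofs of lower bounds, Theorems~\ref{thm:lowobl} and~\ref{thm:lowad}}

Fix a strategy, viewed as a deterministic function of a random seed and of past observations. We construct randomized adversaries. Averaging over their randomness then gives deterministic ones of the same type. Set
\[
\Lambda_1=10^{-5}D(1),\qquad\Lambda_2=10^{-5}\frac Km\log\frac1\delta,\qquad\Lambda_3=10^{-5}\frac Km\log K.
\]
We prove three claims.
\begin{enumerate}
\item[(C1)] An oblivious adversary forces regret $cB\varphi(\Lambda_1)$, in expectation and with probability at least $1/64$.
\item[(C2)] If $p\le2$ or $m\le K/4$, an oblivious adversary forces regret $cB\varphi(\Lambda_2)$ with probability greater than $\delta$.
\item[(C3)] An adaptive adversary forces regret $cB\varphi(\Lambda_3)$, in expectation and with probability at least $1/64$.
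\end{enumerate}
Each of $D(1)$, $D(\delta)$, $D(1/K)$, $D(\delta/K)$ is $10^5$ times a sum of some of the $\Lambda_j$. The function $\varphi$ is nondecreasing and satisfies $\varphi(r\Lambda)\le r\varphi(\Lambda)$ for $r\ge1$. Both theorems therefore follow by using the claim for the largest term of the sum.

\paragraph{First step: Reduction to a linear game.}
The losses will be $\ell_{i,t}=B(1-Y_{i,t})$ with $Y_t\in\{0,1\}^K$. For the mix loss, take $F_{i,t}=\mathbf e_i$ and $y_t=(\ell_{i,t})_i$. For the squared loss, take $F_{i,t}=1-Y_{i,t}$ and $y_t=0$. In each case the learner's selection determines a vector $u_t\in\mathbb R_+^K$, supported on $S_t$, such that
\[
\|u_t\|_1\le1+\theta\le2,\qquad\ell(z_t,y_t)\ge B(1-\ip{u_t}{Y_t}).
\]
In case (c), let $u_t$ be the indicator of $S_t$: the loss is nonnegative, and equals $B$ if $Y_t$ vanishes on $S_t$. In the other cases let $u_{i,t}=(1+\theta)\alpha_{i,t}$ and $w=\sum_i\alpha_{i,t}Y_{i,t}$. Case (a) is immediate, and case (d) is $(1-w)^2\ge1-2w$. In case (b),
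\[
B-\ell(z_t,y_t)=\eta^{-1}\log\big(1+w(e^{\eta B}-1)\big)\le Bw(1+\eta B).
\]
We will choose $n\le T$ and set $Y_t=0$ for $t>n$. Then $\cR_T\ge BR$, where
\[
R=\max_i\sum_{t\le n}Y_{i,t}-\sum_{t\le n}\ip{u_t}{Y_t}.
\]
Let $N_i$ be the number of rounds $t\le n$ with $i\in C_t$, so that $\sum_iN_i\le nm$.

\paragraph{Second step: Small values of $\Lambda$ or $T$.}
We show that an oblivious adversary forces $R\ge c\varphi(1)=c\min\{\sqrt T,1/\theta\}$, in expectation and with probability at least $1/64$.

If $\theta>1/16$, take $n=1$ and $Y_1=\mathbf e_I$ with $I$ uniform. Then $R=1-u_{I,1}\le1$ and $\E[R]\ge1-2/K\ge1/3$, so $\P(R\ge1/6)\ge1/5$.

If $\theta\le1/16$, take $n=\min\{T,\lfloor(16\theta)^{-2}\rfloor\}$ and let the $Y_{i,t}$ be independent fair bits. Put
\[
\Sigma_i=\sum_{t\le n}\big(Y_{i,t}-\tfrac12\big),\qquad M=\sum_{t\le n}\sum_iu_{i,t}\big(Y_{i,t}-\tfrac12\big),\qquad X=\max\{\Sigma_1,\Sigma_2\}-M.
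\]
Then $R\ge X-\theta n/2\ge X-\sqrt n/32$. A sum of $2n$ independent random signs has mean absolute value $2n\binom{2n}n4^{-n}\ge\sqrt n$, so $\E[X]=\frac12\E|\Sigma_1-\Sigma_2|\ge\sqrt n/4$. By symmetry $\E[\max\{\Sigma_1,\Sigma_2\}^2]=n/4$, and $\E[M^2]\le n$, so $\E[X^2]\le9n/4$. The Paley--Zygmund inequality gives $\P(X\ge\sqrt n/16)\ge1/64$, as required.

Let $A=2\cdot10^5$. If $\Lambda<2A$ or $T<4A$, then $\varphi(\Lambda)\le4A\varphi(1)$, and the claim for $\Lambda$ is proved. From now on, $\Lambda\in\{\Lambda_1,\Lambda_2,\Lambda_3\}$ is the value under consideration, and we assume $\Lambda\ge2A$ and $T\ge4A$.

\paragraph{Third step: Parameters and common tools.}
If $\Lambda\ge T/4$, let $\varepsilon=1/2$ and $n=T$. Otherwise let $\varepsilon=\max\{\theta/2,\sqrt{\Lambda/T}\}$ and $n=\lfloor\Lambda/\varepsilon^2\rfloor$. Put $a=1/32$. In both cases
\begin{equation}\label{eq:par}
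n\le T,\qquad\varepsilon\le\tfrac12,\qquad\theta a\le\tfrac{\varepsilon}{16},\qquad A\le n\varepsilon^2\le\Lambda,\qquad\varepsilon n\ge\tfrac12\varphi(\Lambda).
\end{equation}
The Kullback--Leibler divergence between the Bernoulli laws of means $a$ and $a+\varepsilon$, in either order, is at most $\varepsilon^2/(a(1-a))\le34\varepsilon^2$. For any two laws and any event $E$, data processing gives
\begin{equation}\label{eq:kl}
\Q(E)\log\frac1{\P(E)}\le\KL(\Q\|\P)+\log2.
\end{equation}

\begin{lemma}\label{lem:drift}
Under a law $\Q$, let $I$ be a random index. Suppose that given $I$, the seed and the past, the $Y_{i,t}$ are independent Bernoulli variables with means $a+\varepsilon\zeta_{i,t}$, where $\zeta_{i,t}\in\{0,1\}$. Let $\xi=\frac1n\sum_{t\le n}(\zeta_{I,t}-\ip{u_t}{\zeta_t})$. If $\E_\Q[\xi]\ge1/4$, then
\[
\E_\Q[R]\ge\frac{3\varepsilon n}{16},\qquad\Q\Big(R\ge\frac{\varepsilon n}{32}\Big)\ge\frac18.
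\]
\end{lemma}

\begin{proof}
By \eqref{eq:par}, $R\ge\sum_t(Y_{I,t}-\ip{u_t}{Y_t})\ge\varepsilon n(\xi-\frac1{16})+M$, where $M$ is the martingale part of the sum. This gives the first bound. The summands lie in $[-2,1]$, so $\E_\Q[M^2]\le9n/4$ and $\Q(M<-\varepsilon n/32)\le2304/A\le1/56$. Since $\xi\le1$, we have $\Q(\xi\ge1/8)\ge1/7$. Finally $\frac17-\frac1{56}=\frac18$.
\end{proof}

\paragraph{Fourth step: Proof of (C1).}
Let $I$ be uniform and $\zeta_{i,t}=\one\{i=I\}$. This adversary is oblivious; call the resulting law $\P_*$. Let $\P_i$ be its conditional law given $I=i$, and $\P_0$ the law under which all means equal $a$. Draw $t$ uniformly from $[n]$. Then let $\hat I=j$ with probability $u_{j,t}/2$, and $\hat I=0$ with the remaining probability. We have $\E_*[\xi]=1-2\P_*(\hat I=I)$. By Lemma~\ref{lem:drift}, it suffices to show that $\P_*(\hat I=I)\le3/8$.

Suppose first that $\log K\le2K/m$, so that $n\varepsilon^2\le3\cdot10^{-5}K/m$. Restricted to the seed and the observations, the divergence from $\P_0$ to $\P_i$ is at most $34\varepsilon^2\E_0[N_i]$ by the chain rule. The inequalities of Pinsker and Jensen give
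\[
\P_*(\hat I=I)\le\frac1K+\sqrt{17n\varepsilon^2m/K}\le\frac38.
\]
Otherwise $K\ge8$ and $n\varepsilon^2\le2\cdot10^{-5}\log K$. Compare $\P_*$ with the law $\P_0$ augmented by an independent uniform $I$. Under the latter, $\hat I=I$ has probability at most $1/K$. By \eqref{eq:kl},
\[
\P_*(\hat I=I)\le\frac{34n\varepsilon^2+\log2}{\log K}\le\frac38.
\]

\paragraph{Fifth step: Proof of (C2).}
If $\delta\ge2^{-16}$, then $\Lambda_2\le12\Lambda_1$ and (C1) applies. Assume $\delta<2^{-16}$. We use an auxiliary law $\Q$ under which $Y_t$ depends on the learner's \emph{current} selection, and compare it with an oblivious law $\P$. Under both, $I$ is uniform and independent of the seed.

\emph{Case $m\le K/4$.} Under $\Q$ let $\zeta_{i,t}=\one\{i=I,\ i\notin C_t\}$, and let $\P=\P_*$. Under $\Q$ every observed bit has mean $a$, so the learner's selections are independent of $I$. Since $\zeta_{I,t}-\ip{u_t}{\zeta_t}\ge1-\one\{I\in C_t\}-u_{I,t}$, we get $\E_\Q[\xi]\ge1-(m+2)/K\ge1/4$. The chain rule gives $\KL(\Q\|\P)\le34\varepsilon^2\E_\Q[N_I]\le34n\varepsilon^2m/K$.

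\emph{Case $m>K/4$ and $p\le2$.} Under $\Q$ let $\zeta_{i,t}=\one\{i\notin S_t\}$. Under $\P$ let all bits be independent with mean $a+\varepsilon$. Then $\ip{u_t}{\zeta_t}=0$ and $\E_\Q[\xi]\ge1-2/K\ge1/3$. Also $\KL(\Q\|\P)\le68n\varepsilon^2\le272n\varepsilon^2m/K$.

In both cases $\KL(\Q\|\P)\le\frac1{16}\log\frac1\delta$. By Lemma~\ref{lem:drift} and \eqref{eq:kl},
\[
\P(R\ge\varepsilon n/32)\ge2^{-8}\sqrt\delta>\delta.
\]

\paragraph{Sixth step: Proof of (C3).}
We may assume that $m\le K/512$ and that $K$ exceeds a large numerical constant, since otherwise $\Lambda_3\le C\Lambda_1$. The adversary favors a small fraction of the experts, and withdraws the advantage from any expert about which the learner has gathered too much evidence.

Let $\tau_1,\dots,\tau_K$ be independent Bernoulli variables of mean $\omega=2^{-13}$, and let $\rho_{i,0}=1$. Expert $i$ is \emph{active} at round $t$ if $\rho_{i,t-1}\le64$. The bits $Y_{i,t}$ are drawn independently with means $a+\varepsilon\zeta_{i,t}$, where $\zeta_{i,t}=\tau_i\one\{i\text{ is active at round }t\}$. If $i$ is active and $i\in C_t$, set
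\[
\rho_{i,t}=\rho_{i,t-1}\Big(\frac{a+\varepsilon}a\Big)^{Y_{i,t}}\Big(\frac{1-a-\varepsilon}{1-a}\Big)^{1-Y_{i,t}},
\]
and otherwise set $\rho_{i,t}=\rho_{i,t-1}$. An inactive expert thus remains inactive. The law of $Y_t$ depends only on $\tau$ and on earlier rounds, so this is an adaptive adversary.

Let $\mathcal H_t$ be generated by the seed and the observations up to round $t$. The $\rho_{i,t}$ are $\mathcal H_t$-measurable. As a function of $\tau$, the likelihood of the observations is proportional to $\prod_i\rho_{i,t}^{\tau_i}$. Hence, given $\mathcal H_t$, the $\tau_i$ are independent, with
\begin{equation}\label{eq:post}
\P(\tau_i=1\mid\mathcal H_t)=\frac{\omega\rho_{i,t}}{1-\omega+\omega\rho_{i,t}}.
\end{equation}

\emph{The learner gains little.} By \eqref{eq:post}, $\E[\zeta_{i,t}\mid\mathcal H_{t-1}]\le64\omega/(1-\omega)\le1/127$. The vector $u_t$ is $\mathcal H_{t-1}$-measurable, so $U=\sum_{t\le n}\ip{u_t}{\zeta_t}\ge0$ satisfies $\E[U]\le n/63$. By \eqref{eq:par},
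\begin{equation}\label{eq:gain}
\sum_{t\le n}\ip{u_t}{Y_t}\le an+\frac{\varepsilon n}{16}+\varepsilon U+M,
\end{equation}
where the martingale part $M$ satisfies $\E[M]=0$ and $\E[M^2]\le n$.

\emph{Some favored expert stays active.} Let $X_i=\sum_{t\le n}\one\{i\in C_t\}(Y_{i,t}-a)$. Call $i$ \emph{quiet} if
\[
K^{-1/2}\le\rho_{i,n}\le64,\qquad N_i\le n/8,\qquad X_i\ge-\varepsilon n/8.
\]
This property is $\mathcal H_n$-measurable. Given $\tau_i=0$, the process $(\rho_{i,t})_t$ is a martingale of mean $1$, and $X_i$ is centered with variance at most $n/4$. Using $(\log\rho)_+\le\rho$, we also get
\[
\E\big[(-\log\rho_{i,n})_+\mid\tau_i=0\big]\le\E[-\log\rho_{i,n}\mid\tau_i=0]+1\le34\varepsilon^2\E[N_i\mid\tau_i=0]+1.
\]
We now bound, in this order, the probabilities that $\tau_i=1$, that $N_i>n/8$, and that $\tau_i=0$ together with $\rho_{i,n}>64$, $\rho_{i,n}<K^{-1/2}$ or $X_i<-\varepsilon n/8$. The inequalities of Markov and Chebyshev give
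\[
\frac1K\sum_i\P(i\text{ is not quiet})\le\omega+\frac{8m}K+\frac1{64}+\frac{68n\varepsilon^2m/K+2}{\log K}+\frac{16}{n\varepsilon^2}\le\frac1{20}
\]
for $K$ large. So with probability at least $9/10$ there are at least $K/2$ quiet experts. By \eqref{eq:post}, given $\mathcal H_n$, each of them has $\tau_i=1$ independently with probability at least $\omega K^{-1/2}$. The probability that none does is at most $e^{-\omega\sqrt K/2}\le1/100$ for $K$ large.

Let $I$ be the first quiet expert with $\tau_I=1$, when there is one. It was active in every round. Unobserved bits have no influence on later rounds, so given $\mathcal H_n$ and $\tau$, its $n-N_I$ unobserved bits are independent with mean $a+\varepsilon$. Their sum is at least $(a+\varepsilon)(n-N_I)-\varepsilon n/8$, except with probability at most $16/A$. Its observed bits sum to at least $aN_I-\varepsilon n/8$. Therefore the event
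\[
E=\Big\{\max_i\sum_{t\le n}Y_{i,t}\ge an+\frac58\varepsilon n\Big\}
\]
has probability at least $\frac9{10}-\frac1{100}-\frac{16}A\ge\frac78$.

\emph{Conclusion.} With probability at least $\frac78-\frac4{63}-\frac{256}A\ge\frac34$, the event $E$ holds together with $U\le n/4$ and $M\le\varepsilon n/16$. In that case \eqref{eq:gain} gives $R\ge\varepsilon n/4$.

For the expectation, let $M'=\sum_{t\le n}(Y_{1,t}-a-\varepsilon\zeta_{1,t})$, so that $\E|M'|\le\sqrt n/2\le\varepsilon n/16$. We always have $\max_i\sum_tY_{i,t}\ge an+\frac58\varepsilon n\one_E-|M'|$. With \eqref{eq:gain},
\[
\E[R]\ge\varepsilon n\Big(\frac{35}{64}-\frac1{16}-\frac1{16}-\frac1{63}\Big)\ge\frac{\varepsilon n}4.
\]
By \eqref{eq:par}, this proves (C3). \qed

\section{Proof of Theorem~\ref{thm:main}}

The lower bounds are Theorems~\ref{thm:lowobl} and~\ref{thm:lowad}. For $p=1$ use case (a). For $p=2$ use case (b) or (c), where $B/\theta=\max\{B,1/\eta\}$ and hence $B\varphi(D)\ge\Phi(D)/2$.

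For the upper bounds, let $D$ be the argument of $\Phi$ in the relevant entry of the table. If $T\le D$, the trivial bound $BT$ suffices, so assume $T>D$. Against an oblivious adversary, apply Theorems~\ref{thm:fast} and~\ref{thm:free}(i) to the best expert. Against an adaptive adversary, apply them to every expert with the confidence parameter divided by $K$. At level $\delta$, Theorem~\ref{thm:fast} gives $C(B+1/\eta)D$ when $p=2$, and Theorem~\ref{thm:free}(i) with $D_0=D$ gives $CB\sqrt{TD}$ when $p\in\{1,2\}$.

With the inputs of the algorithm fixed, these two theorems hold for every confidence parameter $\delta'\in(0,1)$, and their bounds are affine in $\log(1/\delta')$. Integrating over $\delta'$ gives the bounds in expectation. \qed

\end{document}
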